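\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

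\title[General tensor products on $\PP^2$]{The cohomology of general tensor products on $\PP^2$ via degeneration to direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Kopper determined the cohomology of $V\te W$ for general stable bundles $V$ and $W$ on $\PP^2$, provided that the Chern character of $W$ is sufficiently divisible. We give a short proof of their theorem. Keeping $V$ fixed, we degenerate $W$ to a direct sum of copies of at most three sheaves, possibly modified at finitely many points, and read off the cohomology from the summands. The summands are exceptional bundles, one bundle orthogonal to $V$, and sheaves supported on a cubic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vanishing theorems for tensor products of vector bundles produce theta divisors on moduli spaces of sheaves, and in this way they control much of the birational geometry of these spaces. On $\PP^2$, Dr\'ezet \cite{Dre86} treated the product of two exceptional bundles, G\"ottsche and Hirschowitz \cite{GH} the product of a general bundle and a line bundle, and Coskun, Huizenga and Woolf \cite{CHW} the products that give extremal effective divisors. Coskun, Huizenga and Kopper \cite{CHK} then settled the case of two general stable bundles, under a divisibility hypothesis. The purpose of this paper is to give a simpler proof of their theorem.

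\subsection{The main theorem}
We work over $\CC$ and write $M(\bv)$ for the moduli space of semistable sheaves on $\PP^2$ of Chern character $\bv$. When $\dim M(\bv)>0$, let $E_+$ be the primary corresponding exceptional bundle to $\bv$ (see \S\ref{ss-corr}), and set
$$\bk=\bv-\chi(\bv\te E_+)\ch E_+^*.$$

\begin{theorem}[{\cite[Theorem 1.2]{CHK}}]\label{thm-main}
Let $\bv$ be the character of a stable bundle with $\dim M(\bv)>0$. There is an integer $d\geq 1$, depending only on $\bv$, with the following property. Let $\bw\in dK(\PP^2)$ be the character of a semistable sheaf of positive rank, and let $(V,W)\in M(\bv)\times M(\bw)$ be general. Consider the conditions
\begin{equation}\label{eq-special}
\begin{gathered}
\chi(\bv\te E_+)>0,\qquad r(\bk)>0,\\
\chi(\bk\te\bw)<0,\qquad \chi(\bw\te E_+^*)>0,\qquad \mu(\bw)\geq\mu(E_+).
\end{gathered}
\end{equation}
\begin{enumerate}
\item If one of the conditions fails, then $H^0(V\te W)=0$ or $H^1(V\te W)=0$.
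\item If all of them hold, then
$$h^0(V\te W)=\chi(\bv\te E_+)\,\chi(\bw\te E_+^*),\qquad h^1(V\te W)=-\chi(\bk\te\bw).$$
\end{enumerate}
\end{theorem}

Stability prevents $H^0(V\te W)$ and $H^2(V\te W)$ from both being nonzero, so the theorem and Serre duality determine all three cohomology groups. We allow $W$ to be a sum of $d$ copies of an exceptional bundle. Hence no divisibility is needed when $W$ is exceptional.

\begin{remark}
Cases (1), (2) and (3a) of \cite[Theorem 1.2]{CHK} are contained in part (1) above, and case (3b) is part (2). The last inequality in \eqref{eq-special} is implicit in \cite{CHK}. It selects one of the two branches of the region $\chi(\bw\te E_+^*)>0$, namely the one drawn in their Figure 1 and used in their proof of (3b). It cannot be omitted. For example, let $\bv$ and $\bw$ have invariants $(r,\mu,\Delta)=(4,1,9/4)$ and $(r,-5,2)$. Then $E_+=\OO$ and the first four conditions hold, but $V\te W$ has negative slope and no sections.
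\end{remark}

\subsection{Degenerating to direct sums}
We fix $V$ and make a list of sheaves whose tensor product with $V$ is easy to understand. It consists of line bundles, the bundle $E_+$ and its two neighbors, a bundle $U$ such that $V\te U$ has no cohomology, and semistable bundles on a plane cubic. Their characters, together with that of a point, span cones which cover the characters $\bw$ that we need to consider (Figure \ref{fig-cones}). In each cone $W$ degenerates to the corresponding direct sum, modified at points if necessary, and semicontinuity gives the required vanishing. The only exception is one triangle, where the direct sum has exactly the cohomology in Theorem \ref{thm-main} (2).

Two observations make this work. First, direct sums with \emph{torsion} summands are legitimate degenerations of stable bundles (Lemma \ref{lem-deform}). This takes care of all characters of large slope. Second, the special cohomology is already visible on a direct sum, so we never need a resolution of $W$.

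\subsection{Relation to earlier work}
The proof in \cite[\S\S3--8]{CHK} computes the twists of $V$ by all exceptional bundles by induction on their order, proves a global generation theorem for $\sHom(W,V)$, and applies Beilinson spectral sequences to both factors, with different arguments in different regions. We need none of these steps, and we use no result of \cite{CHK}. Apart from standard deformation theory and facts on bundles on curves, our inputs are listed in \S\ref{sec-prelim}. From \cite{CHW} we use only the existence of $E_+$, which is needed to state the theorem. We do not reprove the global generation theorem of \cite{CHK}, or their variants for $r(\bv)\leq 1$.

Several ideas are borrowed. The resolution \eqref{eq-res} and the bundle $U$ are due to Coskun, Huizenga and Woolf \cite[\S\S5--7]{CHW}, and we rederive what we need about them. Lemma \ref{lem-kron} is a special case of results of Schofield \cite{Sch} and of \cite[Theorem 3.4]{CHK}, and the dimension counts in its proof are Schofield's. Prioritary direct sums and elementary modifications are used to prove vanishing theorems in \cite{CH} and \cite[\S8]{CHK}. Triangles of direct sums occur in Dr\'ezet's description of general unstable prioritary sheaves \cite{Dre99}. Lemma \ref{lem-deform} adapts the restriction argument of \cite{HiL,Wal} to sheaves with torsion. Orthogonal sheaves on curves are familiar from the Donaldson--Uhlenbeck compactification \cite[\S8.2]{HuL}, and extensions of one-dimensional sheaves are used to build prioritary or semistable sheaves in \cite{GL,Wan}.

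\subsection*{Organization of the paper}
After the preliminaries in \S\ref{sec-prelim}, we explain in \S\ref{sec-degen} how to recognize degenerations of stable bundles. In \S\ref{sec-kron} we prove a lemma on Kronecker modules, which is used in \S\ref{sec-blocks} to construct $U$. Theorem \ref{thm-main} is proved in \S\ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

Here we fix notation and state the results on $\PP^2$ that we assume. A general reference is \cite{LeP}.

\subsection{Chern characters}
We identify $K(\PP^2)\cong\ZZ^3$ with the lattice of Chern characters. We write $[F]$ for the class of a sheaf and $\bp$ for the class of a point. A class of rank $r>0$ has slope $\mu=c_1/r$ and discriminant $\Delta=\mu^2/2-\ch_2/r$. With $P(x)=(x+1)(x+2)/2$, Riemann--Roch gives
$$\chi(\bv\te\bw)=r(\bv)r(\bw)\big(P(\mu(\bv)+\mu(\bw))-\Delta(\bv)-\Delta(\bw)\big),$$
and $\chi(\bv,\bw)=\chi(\bv^*\te\bw)$. A sheaf is \emph{acyclic} if all its cohomology groups vanish.

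By rescaling, we view real classes of positive rank as points of the affine plane $r=1$. Lines and segments always refer to this affine structure. We label points by $(\mu,\Delta)$, but the affine coordinates are $\mu$ and $\Delta-\mu^2/2$. In particular, $\Delta$ is convex on every line. The \emph{upward} direction is that of $-\bp$, which fixes $\mu$ and increases $\Delta$.

\subsection{Exceptional and stable bundles}
A stable bundle $E$ is \emph{exceptional} if $\Ext^1(E,E)=0$. It is determined by its slope $\gamma$, and we denote it by $E_\gamma$. Its discriminant $\Delta_\gamma$ lies in $[0,\frac12)$. We have $E_\gamma^*=E_{-\gamma}$ and $E_\gamma(1)=E_{\gamma+1}$. An ordered triple of exceptional bundles is an \emph{exceptional triple} if all $\Ext^i$, $i\geq0$, from a later term to an earlier term vanish. The classes of such a triple form a basis of $K(\PP^2)$, since their Gram matrix is unitriangular.

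\begin{theorem}[Dr\'ezet \cite{Dre86}]\label{thm-exc}\leavevmode
\begin{enumerate}
\item Each exceptional bundle $E_\nu$ lies in an exceptional triple $(E_\alpha,E_\nu,E_\beta)$ with $\nu-1\leq\alpha<\nu<\beta\leq\nu+1$.
\item If $\gamma\leq\eta$, then $\Ext^i(E_\gamma,E_\eta)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

By Serre duality, any three consecutive terms of
\begin{equation}\label{eq-helix}
E_{\beta-3},\ E_\alpha,\ E_\nu,\ E_\beta,\ E_{\alpha+3},\ E_{\nu+3}
\end{equation}
then form an exceptional triple. Stability and Serre duality also show that a semistable character $\bw$ satisfies
\begin{equation}\label{eq-stab}
\begin{aligned}
\chi(E_\gamma,\bw)&\leq0\quad\text{if }\gamma-3<\mu(\bw)<\gamma,\\
\chi(\bw,E_\gamma)&\leq0\quad\text{if }\gamma<\mu(\bw)<\gamma+3.
\end{aligned}
\end{equation}

Let $x_\gamma\in(0,\frac12)$ be the smaller solution of $P(-x)-\Delta_\gamma=\frac12$, and put
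$$I_\gamma=(\gamma-x_\gamma,\gamma+x_\gamma),\qquad \delta(\mu)=\sup_{|\mu-\gamma|<3}\big(P(-|\mu-\gamma|)-\Delta_\gamma\big).$$

\begin{theorem}[Dr\'ezet--Le Potier \cite{DLP,LeP}]\label{thm-DLP}
The intervals $I_\gamma$ are disjoint, and on $I_\gamma$ the supremum defining $\delta$ is attained at $\gamma$. A semistable sheaf of positive rank either is a sum of copies of one exceptional bundle, or satisfies $\Delta>\frac12$ and $\Delta\geq\delta(\mu)$. Conversely, if $\bu\in K(\PP^2)$ has $r\geq2$ and $\Delta\geq\delta(\mu)$, then $M(\bu)$ is nonempty and its general member is a stable bundle.
\end{theorem}

\subsection{The corresponding exceptional bundle}\label{ss-corr}
Let $\bv$ be as in Theorem \ref{thm-main}, so that $r(\bv)\geq2$ and $\Delta(\bv)>\frac12$. Let $\rho$ be the larger solution of
$$P(\mu(\bv)+\rho)=\Delta(\bv)+\tfrac12 .$$
The right side exceeds $P(0)$, so $\mu(\bv)+\rho>0$. By \cite[Theorem 3.1]{CHW}, the number $\rho$ lies in one of the intervals $I_\nu$. By definition, $E_+=E_\nu$.

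\subsection{Prioritary sheaves}
A torsion-free sheaf $F$ is \emph{prioritary} if $\Ext^2(F,F(-1))=0$, or equivalently if $\Hom(F,F(-2))=0$. A direct sum of semistable sheaves whose slopes differ by less than $2$ is prioritary, and so is the dual of a prioritary bundle. By Hirschowitz and Laszlo \cite{HiL}, the prioritary sheaves of a given character $\bw$ form an irreducible stack. Hence, if $M(\bw)\neq\emptyset$, an open property of one prioritary sheaf holds for the general member of $M(\bw)$.

\section{Degenerations of stable bundles}\label{sec-degen}

\subsection{Sheaves with torsion}
We first show that torsion does no harm in the prioritary condition.

\begin{lemma}\label{lem-deform}
Let $F$ be a coherent sheaf of positive rank and character $\bw$ with $\Hom(F,F(-2))=0$. Then $F$ deforms to a prioritary sheaf. Consequently, if $M(\bw)\neq\emptyset$ and $V$ is a vector bundle, then $h^i(V\te W)\leq h^i(V\te F)$ for general $W\in M(\bw)$.
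\end{lemma}

\begin{proof}
Choose a line $L$ whose equation is a nonzerodivisor on $F$. Then $F(-3)\subset F(-2)$, so $\Ext^2(F,F)=\Ext^2(F,F(-1))=0$ by Serre duality. The first vanishing shows that the stack of coherent sheaves is smooth at $F$. Near $F$, restriction defines a morphism to the smooth stack of coherent sheaves on $L$. Its differential
$$\Ext^1(F,F)\to\Ext^1(F,F|_L)=\Ext^1_L(F|_L,F|_L)$$
is surjective by the second vanishing, so the morphism is smooth at $F$.

Every sheaf of positive rank on $L\cong\PP^1$ deforms to a vector bundle, because $\OO_L(a)\oplus\OO_D$ deforms to $\OO_L(a+\deg D)$ for any effective divisor $D$. Thus a general deformation $F'$ of $F$ is locally free along $L$, and its torsion has finite support. If there were torsion at a point $p$, we would get a nonzero map $F'\twoheadrightarrow\OO_p\hookrightarrow F'(-2)$. But $\Hom(F',F'(-2))=0$ by semicontinuity. Hence $F'$ is torsion-free and prioritary.
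\end{proof}

\subsection{Sheaves on a cubic}
Fix a smooth cubic $C\subset\PP^2$. Our torsion summands will be bundles on $C$. Recall that $C$ carries semistable bundles of every rank and determinant \cite{Ati}, and that these are dense in the irreducible stack of all bundles of that rank and determinant. The first part of the next lemma is known; see \cite[Lemma 6.3]{Rah}.

\begin{lemma}\label{lem-cubic}\leavevmode
\begin{enumerate}
\item If a stable bundle $Y$ is general in its moduli space, then $Y|_C$ is semistable. In particular, this holds for exceptional bundles.
\item Let $Y_1,\dots,Y_k$ be bundles whose restrictions to $C$ are semistable. Let $\bz\in K(\PP^2)$ have rank $0$, with $c_1(\bz)$ a positive multiple of $3$. Then there is a semistable bundle $T$ on $C$ with $[T]=\bz$ such that each $Y_j\te T$ has at most one nonzero cohomology group.
\end{enumerate}
\end{lemma}

\begin{proof}
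(1) Let $\sEnd_0Y$ be the bundle of traceless endomorphisms. Deformations of $Y$ are unobstructed, and $H^2(\sEnd_0Y(-3))=H^0(\sEnd_0Y)^*=0$. Hence $H^1(\sEnd_0Y)\to H^1(\sEnd_0Y|_C)$ is surjective. So restriction is a smooth map to the stack of bundles on $C$ with fixed determinant, and the claim follows.

(2) Take a semistable bundle $T$ of rank $c_1(\bz)/3$ and degree $\chi(\bz)$. We have
$$H^0(Y_j\te T)=\Hom(Y_j^*|_C,T),\qquad H^1(Y_j\te T)^*=\Hom(T,Y_j^*|_C).$$
If both are nonzero, then $T$ and $Y_j^*|_C$ have the same slope and share a Jordan--H\"older factor. After twisting $T$ by a general line bundle of degree $0$, no factor of $T$ has the same determinant as a factor of any $Y_j^*|_C$.
\end{proof}

\subsection{Cokernels}
The following standard argument will construct both $U$ and a degeneration of $V$.

\begin{lemma}\label{lem-coker}
Let $A$, $B$, $B'$ be direct sums of exceptional bundles with $r(B)-r(A)\geq2$, where $B'$ may be zero. Suppose that, for some $s\in\RR$, the summands of $A$ have slope at most $s-1$ and those of $B\oplus B'$ have slope in $[s,s+1]$. Then a general map $A\to B$ is injective with locally free cokernel $Q$, and $Q\oplus B'$ is prioritary.
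\end{lemma}

\begin{proof}
Put $B''=B\oplus B'$. Theorem \ref{thm-exc} gives $\Ext^1(A,B''(-1))=0$, and stability gives $\Ext^2(A,B(-2))=0$. So $\sHom(A,B)$ is $0$-regular, hence globally generated. In each fiber the noninjective maps have codimension at least $3$, so a general section avoids them.

Put $Q''=Q\oplus B'=B''/A$. The outer terms of the exact sequence
$$\Ext^1(A,B''(-1))\to\Ext^2(Q'',B''(-1))\to\Ext^2(B'',B''(-1))$$
vanish, and the middle term surjects onto $\Ext^2(Q'',Q''(-1))$.
\end{proof}

\section{Orthogonal Kronecker modules}\label{sec-kron}

Let $H$ be a vector space of dimension $N$. A \emph{Kronecker module} of dimension vector $a=(a_1,a_2)$ is an element of $R_a=\Hom(\CC^{a_1},\CC^{a_2}\te H)$. A morphism from $\phi\in R_a$ to $\psi\in R_b$ is a pair of linear maps $g_i\colon\CC^{a_i}\to\CC^{b_i}$ with $\psi g_1=(g_2\te1)\phi$. Put
$$\langle a,b\rangle=a_1b_1+a_2b_2-Na_1b_2 .$$

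\begin{lemma}\label{lem-kron}
Suppose that $a,b\in\ZZ_{>0}^2$ satisfy $\langle a,a\rangle<0$, $\langle b,b\rangle<0$ and $\langle a,b\rangle=0$. Then $\Hom(\phi,\psi)=0$ for general $(\phi,\psi)\in R_a\times R_b$.
\end{lemma}

\begin{proof}
Otherwise there is a vector $c\neq0$ such that the general pair admits a morphism with ranks $(c_1,c_2)$. Its kernel and cokernel have dimension vectors $a'=a-c$ and $b'=b-c$.

The pairs $(g_1,g_2)$ with these ranks form a variety of dimension $\sum_i(a_ib_i-a_i'b_i')$, and each imposes $N(a_1b_2-a_1'b_2')$ linear conditions on $(\phi,\psi)$. So the variety of triples $(g,\phi,\psi)$ has dimension $\dim(R_a\times R_b)+\langle a,b\rangle-\langle a',b'\rangle$. It dominates $R_a\times R_b$, and its fibers have positive dimension because $g$ can be scaled. Hence $\langle a',b'\rangle<0$.

Similarly, the pairs consisting of $\psi\in R_b$ and a submodule of dimension vector $c$ form a vector bundle over a product of two Grassmannians, of total dimension $\dim R_b+\langle c,b'\rangle$. This variety dominates $R_b$. The same count applies to the kernel of $g$ in $\phi$, so
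\begin{equation}\label{eq-sub}
\langle c,b'\rangle\geq0,\qquad\langle a',c\rangle\geq0 .
\end{equation}

Now $\langle a',b'\rangle<0$ forces $a_1',b_2'>0$. Dividing by $a_1'b_2'$ and using $\langle a,b\rangle=0$, we get
$$\frac{b_1'}{b_2'}+\frac{a_2'}{a_1'}<N=\frac{b_1}{b_2}+\frac{a_2}{a_1}.$$
If $b_1'/b_2'<b_1/b_2$, then $c_1>0$ and $c_2/c_1<b_2/b_1$, so
$$\frac{\langle c,b'\rangle}{c_1b_2'}=\frac{b_1'}{b_2'}+\frac{c_2}{c_1}-N<\frac{b_1}{b_2}+\frac{b_2}{b_1}-N=\frac{\langle b,b\rangle}{b_1b_2}<0 .$$
Otherwise $a_2'/a_1'<a_2/a_1$. Then $c_2>0$ and $c_1/c_2<a_1/a_2$, and in the same way $\langle a',c\rangle/(a_1'c_2)<\langle a,a\rangle/(a_1a_2)<0$. Both cases contradict \eqref{eq-sub}.
\end{proof}

\section{The building blocks}\label{sec-blocks}

From now on we fix $\bv$ as in Theorem \ref{thm-main}, the numbers $\rho$ and $\nu$ of \S\ref{ss-corr}, and the slopes $\alpha$ and $\beta$ of Theorem \ref{thm-exc}. Since the intervals $I_\gamma$ are disjoint,
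$$\alpha<\nu-x_\nu<\rho<\nu+x_\nu<\beta .$$
Since $\mu(\bv)+\rho>0$, we also have $\mu(\bv)+\nu>-\frac12$. Put
$$f(\bw)=\chi(\bv\te\bw),\qquad m=f(E_\nu),\qquad
(X_0,X_1)=\begin{cases}(E_\alpha,E_\nu)&\text{if }m>0,\\(E_\nu,E_\beta)&\text{if }m\leq0.\end{cases}$$

\subsection{The orthogonal character}
The two zeros of $f$ with $\Delta=\frac12$ have slopes $\rho$ and $-3-2\mu(\bv)-\rho<\rho-3$. Thus, away from the point $(\rho,\frac12)$,
\begin{equation}\label{eq-sign}
\begin{aligned}
f&>0\quad\text{where }\mu\geq\rho\text{ and }\Delta\leq\tfrac12,\\
f&<0\quad\text{where }\rho-3\leq\mu\leq\rho\text{ and }\Delta\geq\tfrac12 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-u}
We have $f(E_\alpha)<0<f(E_\beta)$. There is a class $\bu\in K(\PP^2)$ of rank at least $2$ with $f(\bu)=0$, $\Delta(\bu)>\frac12$ and $\mu(\bu)>\rho$, such that
\begin{enumerate}
\item if $m>0$, then $\chi(E_\nu,\bu)=0$;
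\item if $m\leq0$, then $\chi(\bu,E_\nu)=0$, $\nu<\mu(\bu)<\beta$ and $\Delta(\bu)=\delta(\mu(\bu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-sign}, $f(E_\beta)>0$. The line $\chi(E_\nu,-)=0$ has equation $\Delta=P(\mu-\nu)-\Delta_\nu$. Its part with $\Delta\leq\frac12$ is the segment from $(\nu+x_\nu-3,\frac12)$ to $(\nu-x_\nu,\frac12)$, and this segment contains $E_\alpha$. By \eqref{eq-sign}, $f$ is negative at both ends, so $f(E_\alpha)<0$.

Suppose $m>0$. Then $\mu(\bv)+\nu>0$, since otherwise $\Delta(\bv)\geq\delta(\mu(\bv))\geq P(\mu(\bv)+\nu)-\Delta_\nu$ and $m\leq0$. On the line above, $f$ is an affine function of $\mu$ with leading coefficient $r(\bv)(\mu(\bv)+\nu)>0$. So it vanishes at a point with $\mu>\nu-x_\nu$, and there $\Delta>\frac12$.

Suppose $m\leq0$. The line $\chi(-,E_\nu)=0$ has equation $\Delta=P(\nu-\mu)-\Delta_\nu$. At $\mu=\nu$ it passes above $E_\nu$, so $f<0$ there. At $\mu=\nu+x_\nu$ we have $f>0$ by \eqref{eq-sign}. So $f$ vanishes at a point in between, and there $\Delta=\delta(\mu)>\frac12$.

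In both cases the point is rational, and it has $\mu>\rho$ by \eqref{eq-sign}. Let $\bu$ be a suitable multiple of it.
\end{proof}

\subsection{A degeneration of $V$}
Apply the notation of \S\ref{sec-kron} to $H=\Hom(E_{-\alpha-3},E_{-\beta})$. An element of $R_a$ is then a complex
$$K_a=\big(E_{-\alpha-3}^{a_1}\to E_{-\beta}^{a_2}\big)$$
in degrees $-1$ and $0$, of class $\kappa(a)=a_2[E_{-\beta}]-a_1[E_{-\alpha-3}]$. There are no higher Ext groups among these two bundles, and no nonzero maps from the second to the first. Hence $\Ext^*(K_a,K_b)$ is computed by the two-term complex $(g_1,g_2)\mapsto\psi g_1-(g_2\te1)\phi$. In particular $\chi(\kappa(a),\kappa(b))=\langle a,b\rangle$. Under the hypotheses of Lemma \ref{lem-kron}, all the groups $\Ext^i(K_a,K_b)$ vanish for general complexes.

Expanding in the bases given by \eqref{eq-helix} and its dual, and pairing with $E_\nu$, we find $\ell,n\in\ZZ^2$ such that
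\begin{align*}
\bv&=\kappa(\ell)+m[E_{-\nu}],&\bu&=n_1[E_\alpha]-n_2[E_{\beta-3}]&&\text{if }m>0,\\
\bv&=\kappa(\ell)+m[E_{-\nu-3}],&\bu&=n_2[E_\beta]-n_1[E_{\alpha+3}]&&\text{if }m\leq0.
\end{align*}

\begin{lemma}\label{lem-exponents}
The vectors $\ell$ and $n$ have positive entries, and $\langle\ell,\ell\rangle$ and $\langle n,n\rangle$ are negative. Moreover $\langle\ell,n\rangle=0$ if $m>0$, and $\langle n,\ell\rangle=0$ if $m\leq0$.
\end{lemma}

\begin{proof}
In the two cases we have $\kappa(n)=-\bu^*(-3)$ and $\kappa(n)=\bu^*$, respectively. So $\langle n,n\rangle=\chi(\bu,\bu)=r(\bu)^2(1-2\Delta(\bu))<0$. Lemma \ref{lem-u} gives $\chi(\kappa(\ell)\te\bu)=0$, which is the last assertion (use Serre duality if $m>0$). Hence $\ell$ is proportional to $(n_2,Nn_2-n_1)$ or to $(Nn_1-n_2,n_1)$, and each of these has self-pairing $\langle n,n\rangle$. We have $\ell_1=-f(E_\alpha)>0$ in the first case and $\ell_2=f(E_\beta)>0$ in the second. So $\ell\neq0$ and $\langle\ell,\ell\rangle<0$.

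The entries of a vector with negative self-pairing are nonzero and have the same sign, so $\ell$ is positive. Finally, $\mu(\bu)>\alpha$ gives $n_2>0$ in the first case, and $\mu(\bu)<\beta$ gives $n_1>0$ in the second.
\end{proof}

Put $m_\pm=\max(\pm m,0)$. By Lemma \ref{lem-coker} with $s=-\beta$, a general map gives a prioritary bundle $V_0$ of character $\bv$:
\begin{equation}\label{eq-res}
0\to E_{-\alpha-3}^{\ell_1}\oplus E_{-\nu-3}^{m_-}\to E_{-\beta}^{\ell_2}\oplus E_{-\nu}^{m_+}\to V_0\to0 .
\end{equation}
It suffices to check the vanishing statements below on $V_0$.

\begin{proposition}\label{prop-twist}
Fix an exceptional slope $\gamma$, and let $V\in M(\bv)$ be general. Then $H^0(V\te E_\gamma)=0$ if $\gamma\leq\alpha$, and $H^1(V\te E_\gamma)=0$ if $\gamma\geq\beta$. Also $h^0(V\te E_\nu)=m_+$ and $h^1(V\te E_\nu)=m_-$.
\end{proposition}

\begin{proof}
Write \eqref{eq-res} as $0\to A\to B\to V_0\to0$. If $\gamma\leq\alpha$, then $H^0(B\te E_\gamma)=0$ by stability, and $H^1(A\te E_\gamma)=0$ by Serre duality and Theorem \ref{thm-exc}. If $\gamma\geq\beta$, then $H^1(B\te E_\gamma)=0$ by Theorem \ref{thm-exc}, and $H^2(A\te E_\gamma)=0$ by Serre duality and stability. By \eqref{eq-helix}, the only cohomology of $B\te E_\nu$ is $H^0=\CC^{m_+}$, and the only cohomology of $A\te E_\nu$ is $H^2=\CC^{m_-}$.
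\end{proof}

\subsection{The orthogonal bundle}

\begin{proposition}\label{prop-U}
There is a bundle $U$ of character $\bu$ with the following properties.
\begin{enumerate}
\item $V\te U$ is acyclic for general $V\in M(\bv)$. If $m>0$, then $E_{-\nu}\te U$ is also acyclic.
\item $U\oplus X_0\oplus X_1$ is prioritary.
\item $U$ is a quotient of a bundle $Y$ such that $\mu(Y)\geq\alpha$ and $Y|_C$ is semistable.
\end{enumerate}
\end{proposition}

\begin{proof}
The component $E_{-\alpha-3}^{\ell_1}\to E_{-\beta}^{\ell_2}$ of \eqref{eq-res} is a general complex $K_\ell$.

\emph{Case 1: $m>0$.} Let $U$ be the cokernel of a general map $E_{\beta-3}^{n_2}\to E_\alpha^{n_1}$. Lemma \ref{lem-coker} with $s=\alpha$ shows that $U$ is a bundle satisfying (2), and (3) holds with $Y=E_\alpha^{n_1}$. By \eqref{eq-helix}, $E_{-\nu}\te U$ is acyclic. Moreover $U^*(-3)[1]$ is quasi-isomorphic to a general complex $K_n$. Therefore
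$$H^i(V_0\te U)=H^i(K_\ell\te U)=\Ext^{1-i}(K_\ell,K_n)^*=0$$
by Serre duality and Lemmas \ref{lem-kron} and \ref{lem-exponents}.

\emph{Case 2: $m\leq0$.} Let $U^*$ be the cokernel of a general map $E_{-\alpha-3}^{n_1}\to E_{-\beta}^{n_2}$, so that $U^*\cong K_n$. Lemma \ref{lem-coker} with $s=-\beta$ shows that $U^*\oplus E_{-\nu}\oplus E_{-\beta}$ is a prioritary bundle, which gives (2). By \eqref{eq-helix}, $E_{-\nu-3}\te U$ is acyclic. The same two lemmas give
$$H^i(V_0\te U)=H^i(K_\ell\te U)=\Ext^i(K_n,K_\ell)=0 .$$
This vanishing and (2) are open conditions on $U$. Since $\Delta(\bu)=\delta(\mu(\bu))$, we may replace $U$ by a general stable bundle of character $\bu$. Then (3) holds with $Y=U$, by Lemma \ref{lem-cubic}.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{Decomposition of the plane}
List the bundles $E_\alpha,E_\nu,E_\beta$ and the line bundles of slope outside $[\alpha,\beta]$ in order of increasing slope. Index the list as $(X_i)_{i\in\ZZ}$, so that $X_0$ and $X_1$ keep their meaning. Consecutive slopes differ by at most $1$, so $X_i\oplus X_{i+1}$ is prioritary. By Proposition \ref{prop-twist}, for each $i$ and general $V$,
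\begin{equation}\label{eq-X}
H^0(V\te X_i)=0\ \text{ if }i\leq0,\qquad H^1(V\te X_i)=0\ \text{ if }i\geq1 .
\end{equation}

Let $\Gamma$ be the union of the segments $[X_i,X_{i+1}]$. It is a graph over the $\mu$-axis, and $\Delta<\frac12$ on $\Gamma$ by convexity. Let $\bt=\bv^*-\bv^*(-3)$, the class of $V^*|_C$. It has rank $0$ and satisfies $c_1(\bt)=3r(\bv)$ and $f(\bt)=0$. We write $\operatorname{Cone}$ for the set of nonnegative real combinations of the given classes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (-1,0)--(1,0)--(1.5,1.5)--cycle;
\draw[very thick] (-5,-1.6)--(-3,-0.6)--(-1,0)--(1,0)--(3,-0.6)--(5,-1.6);
\draw (-1,0)--(1.5,1.5)--(1,0);
\draw (-3,-0.6)--(-3,3.2);
\draw (-1,0)--(-1,3.2);
\draw[->] (1.5,1.5)--(1.5,3.2) node[above] {$-\bp$};
\draw[very thick,->] (1.5,1.5)--(3.2,3.2) node[above] {$\bt$};
\draw (1,0)--(4.2,3.2);
\draw (3,-0.6)--(5,1.4);
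\draw[dashed] (0,0)--(1.5,1.5);
\fill (-3,-0.6) circle (2pt) node[below] {$X_{-1}$};
\fill (-1,0) circle (2pt) node[below] {$X_0$};
\fill (0,0) circle (1.3pt) node[below] {$\bq$};
\fill (1,0) circle (2pt) node[below] {$X_1$};
\fill (3,-0.6) circle (2pt) node[below] {$X_2$};
\fill (1.5,1.5) circle (2pt) node[above left] {$U$};
\node at (-4,1.5) {I};
\node at (-2,1.8) {I};
\node at (0.1,2.1) {I};
\node at (2,2.7) {I};
\node at (2.5,2) {II};
\node at (3.3,0.9) {II};
\node at (4.5,-0.3) {II};
\node at (-4.3,-1.6) {$\Gamma$};
\end{tikzpicture}
\caption{A schematic picture of the cones in affine coordinates. We will have $H^0(V\te W)=0$ in type (I) and $H^1(V\te W)=0$ in type (II). The shaded triangle is the cone (III).}\label{fig-cones}
\end{figure}

\begin{lemma}\label{lem-cover}
A class $\bw$ of positive rank on or above $\Gamma$ lies in one of the following cones:
\begin{enumerate}
\item[(I)] $\operatorname{Cone}(X_{i-1},X_i,-\bp)$ for $i\leq0$, $\operatorname{Cone}(X_0,U,-\bp)$, or $\operatorname{Cone}(U,\bt,-\bp)$;
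\item[(II)] $\operatorname{Cone}(U,X_1,\bt)$, or $\operatorname{Cone}(X_i,X_{i+1},\bt)$ for $i\geq1$;
\item[(III)] $\operatorname{Cone}(X_0,X_1,U)$.
\end{enumerate}
Moreover $[X_0],[X_1],\bu$ is a basis of $K(\PP^2)\te\RR$, in which both $\bt$ and $-\bp$ have positive $\bu$-coordinate.
\end{lemma}

\begin{proof}
Since $f(X_0)\leq0<f(X_1)$, the function $f$ vanishes at a point $\bq\neq X_1$ of $[X_0,X_1]$. By \eqref{eq-sign}, $\mu(\bq)<\rho<\mu(\bu)$. So $U$ lies on the ray $R=\bq+\RR_{>0}\bt$, which is the part of the line $f=0$ to the right of $\bq$. Since $f$ decreases in the upward direction, $X_1$ lies below $R$. Hence $R$ lies above the line through $X_0$ and $X_1$. This proves the last assertion.

Let $\Theta$ be the triangle with vertices $X_0,X_1,U$, and assume $\bw\notin\Theta$. By the last assertion, a ray starting in $\Theta$ with direction $\bt$ or $-\bp$ leaves $\Theta$ through $[X_0,U]$ or $[U,X_1]$. We have $f\leq0$ on the first side, and $f>0$ on the second except at $U$.

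Suppose $\mu(\bw)\leq\mu(\bq)$ or $f(\bw)\leq0$. Move down from $\bw$ to a point $\bw'$ of $R$, or of the part of $\Gamma$ with $\mu\leq\mu(\bq)$. This places $\bw$ in a cone of type (I), unless $\bw'\in[X_0,\bq]\cup[\bq,U]$. In that case $f\leq0$ on $[\bw',\bw]$, so this segment leaves $\Theta$ through $[X_0,U]$, and $\bw\in\operatorname{Cone}(X_0,U,-\bp)$.

Suppose instead that $\mu(\bw)>\mu(\bq)$ and $f(\bw)>0$. The ray from $\bw$ with direction $-\bt$ passes below $\bq$, so it meets $\Gamma$ at a point $\bw'$ to the right of $\bq$. This places $\bw$ in a cone of type (II), unless $\bw'\in[\bq,X_1]$. In that case $f>0$ on $[\bw',\bw]$, so this segment leaves $\Theta$ through $[U,X_1]$, and $\bw\in\operatorname{Cone}(U,X_1,\bt)$.
\end{proof}

We now choose $d$. Only finitely many of the cones have one of $E_\alpha,E_\nu,E_\beta,U$ as a generator. Let $d$ be a multiple of $3$ such that every element of $dK(\PP^2)$ in one of these cones is a nonnegative \emph{integer} combination of its generators. By Carath\'eodory's theorem it suffices that, for each linearly independent set of generators, $d$ be divisible by the index of the lattice they span in its saturation. This choice depends only on $\bv$.

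\subsection{The cones of types (I) and (II)}

\begin{proposition}\label{prop-vanish}
Let $\bw\in dK(\PP^2)$ be a semistable character of positive rank, and let $(V,W)$ be general. If $\bw$ lies in a cone of type (I), then $H^0(V\te W)=0$. If it lies in a cone of type (II), then $H^1(V\te W)=0$.
\end{proposition}

\begin{proof}
Fix a general $V$, so that $V|_C$ is semistable. By Lemma \ref{lem-deform} it is enough to find one sheaf $W_0$ of character $\bw$ which has the required vanishing and satisfies $\Hom(W_0,W_0(-2))=0$. We use two remarks. First, if $X$ is a prioritary bundle and $T$ is a semistable bundle on $C$, then
$$\Hom\big(X\oplus T,(X\oplus T)(-2)\big)=\Hom(X,T(-2)).$$
Second, a bundle $Y$ with $\mu(Y)\geq\alpha$ has $\mu(Y)+\mu(\bv)>-\frac32$, so
\begin{equation}\label{eq-t}
\chi(Y^*(-2)\te\bt)=-r(Y)\,c_1(\bt)\,\big(\mu(Y)+\mu(\bv)+2\big)<0 .
\end{equation}

\emph{Case 1: the cone is not $\operatorname{Cone}(\OO(j),\OO(j+1),\bt)$ with $j>\beta$.} Then $\bw$ is a nonnegative integer combination of the generators. This holds by the choice of $d$, or because $[\OO(j-1)],[\OO(j)],\bp$ is a basis of $K(\PP^2)$. Write
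$$\bw=[X]+b\bt-c\bp,$$
where $X\neq0$ is a direct sum of copies of the bundles among the generators, and $c=0$ in type (II). The bundle $X$ is prioritary, by Proposition \ref{prop-U} (2) if $U$ occurs.

If $b=0$, put $T=0$. If $b>0$, the summands of $X$ are among $U,X_1,X_2,\dots$. Each is a quotient of a bundle $Y$ with $\mu(Y)\geq\alpha$ and $Y|_C$ semistable. Apply Lemma \ref{lem-cubic} to the class $b\bt$, the bundle $V$ and the bundles $Y^*(-2)$. By $f(\bt)=0$ and \eqref{eq-t}, we get a semistable bundle $T$ on $C$ such that $V\te T$ is acyclic and $\Hom(X,T(-2))=0$.

In either case $F=X\oplus T$ satisfies $\Hom(F,F(-2))=0$, and $V\te F$ has the required vanishing by \eqref{eq-X} and Proposition \ref{prop-U} (1). In type (II) take $W_0=F$. In type (I) choose a set $Z$ of $c$ points off $C$, and let $W_0$ be the kernel of a surjection $F\to\OO_Z$. Then $H^0(V\te W_0)=0$. Since $F$ is locally free along $Z$, every map $W_0\to F(-2)$ extends to $F$ and is therefore zero.

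\emph{Case 2: $\bw\in\operatorname{Cone}(\OO(j),\OO(j+1),\bt)$ with $j>\beta$.} Put $r=r(\bw)$ and $\bz=\bw-r[\OO(j)]\in3K(\PP^2)$. Then $\bz$ is a nonnegative real combination of $\bt$ and $[\OO_L(j+1)]$, where $L$ is a line. We have
$$f(\OO_L(j+1))=r(\bv)(\mu(\bv)+j+2)>0,\qquad\chi(\OO_L(-1))=0 .$$
With \eqref{eq-t}, this gives $f(\bz)\geq0$ and $\chi(\OO(-j-2)\te\bz)\leq0$. By Lemma \ref{lem-cubic} there is a semistable bundle $T$ on $C$ of class $\bz$ with $H^1(V\te T)=0$ and $\Hom(\OO(j),T(-2))=0$; if $\bz=0$ we take $T=0$. Put $W_0=\OO(j)^r\oplus T$.
\end{proof}

\subsection{The triangle}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\bw=a[X_0]+b[X_1]+c\bu$, and consider the condition
\begin{equation}\label{eq-triangle}
a>0,\qquad b>0,\qquad c\geq0 .
\end{equation}

\emph{Step 1: if \eqref{eq-triangle} fails, then $H^0(V\te W)=0$ or $H^1(V\te W)=0$.} If $W$ is a sum of copies of $E_\gamma$ with $\gamma\leq\alpha$, $\gamma=\nu$ or $\gamma\geq\beta$, this is Proposition \ref{prop-twist}. In all other cases $\bw$ lies above $\Gamma$. This is clear if $\Delta(\bw)>\frac12$. For $E_\gamma$ with $\alpha<\gamma<\nu$ it follows from \eqref{eq-stab}, because $\chi(E_\nu,-)$ is positive on the interior of $[E_\alpha,E_\nu]$ and decreases upward. For $\nu<\gamma<\beta$ use $\chi(-,E_\nu)$ in the same way.

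By Lemma \ref{lem-cover} and Proposition \ref{prop-vanish}, we may assume that $\bw$ lies in the cone (III). Then $a,b,c$ are nonnegative integers, and
\begin{equation}\label{eq-W0}
W_0=X_0^a\oplus X_1^b\oplus U^c
\end{equation}
is prioritary. If $b=0$ then $H^0(V\te W_0)=0$, and if $a=0$ then $H^1(V\te W_0)=0$.

\emph{Step 2: \eqref{eq-triangle} is equivalent to \eqref{eq-special}.} Suppose $m\leq0$, so that \eqref{eq-special} fails. By Lemma \ref{lem-u}, condition \eqref{eq-triangle} would give $\nu<\mu(\bw)<\beta$ and $\chi(\bw,E_\nu)=a>0$, contrary to \eqref{eq-stab}. So it fails too.

Suppose $m>0$, so that $\bw=a[E_\alpha]+b[E_\nu]+c\bu$. Let $\sigma$ be the linear form $c_1-\nu r$. Then
\begin{equation}\label{eq-coords}
\chi(\bw\te E_+^*)=b,\qquad\chi(\bk\te\bw)=f(\bw)-mb=af(E_\alpha),\qquad\sigma(\bw)=a\sigma(E_\alpha)+c\sigma(\bu),
\end{equation}
where $f(E_\alpha)<0$ and $\sigma(E_\alpha)<0$. These linear identities hold for every class. Apply them to $-\bp$, whose coordinates $(a',b',c')$ have $c'>0$ by Lemma \ref{lem-cover}. We get $-r(\bk)=a'f(E_\alpha)$ and $c'\sigma(\bu)=-a'\sigma(E_\alpha)$, so $r(\bk)$ and $\sigma(\bu)$ have the same sign. Hence \eqref{eq-special} says that
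$$\sigma(\bu)>0,\qquad a>0,\qquad b>0,\qquad\sigma(\bw)\geq0 .$$
These conditions force $c>0$, by the last identity in \eqref{eq-coords}. Conversely, assume \eqref{eq-triangle}. Then $\mu(\bw)>\alpha$ and $\chi(E_\nu,\bw)=b>0$, so $\sigma(\bw)\geq0$ by \eqref{eq-stab}. The same identity now gives $\sigma(\bu)>0$. Steps 1 and 2 prove part (1).

\emph{Step 3: the special case.} Assume \eqref{eq-special}. By Step 2 we have the prioritary bundle \eqref{eq-W0}, which is now $W_0=E_\alpha^a\oplus E_\nu^b\oplus U^c$. Fix a general $V$. Then $h^0(V\te W_0)=mb$, so $h^0(V\te W)\leq mb$ for general $W$. For the opposite inequality, consider the natural map
$$H^0(V\te E_\nu)\te\Hom(E_\nu,W)\to H^0(V\te W).$$
Since $E_{-\nu}\te E_\alpha$ and $E_{-\nu}\te U$ are acyclic, $\Hom(E_\nu,W_0)=\Hom(E_\nu,E_\nu^b)$ and the higher groups $\Ext^i(E_\nu,W_0)$ vanish. So the map is injective for $W=W_0$, and the spaces $\Hom(E_\nu,W)$ form a vector bundle of rank $b$ near $W_0$. Hence the map stays injective near $W_0$, and for general $W$
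$$h^0(V\te W)=mb=\chi(\bv\te E_+)\,\chi(\bw\te E_+^*).$$
Finally $\mu(\bv)+\mu(\bw)\geq\mu(\bv)+\nu>-3$, so $H^2(V\te W)=0$ by stability. Therefore $h^1(V\te W)=mb-f(\bw)=-\chi(\bk\te\bw)$.
\end{proof}

\end{document}
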